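\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{assumption}{A\!\!}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\tErr}{\widetilde{\mathrm{Err}}}
\newcommand{\hErr}{\widehat{\mathrm{Err}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\lcx}{\leq_{\mathrm{cx}}}
\newcommand{\half}{\tfrac12}

\title{\bf Exact convergence bounds and limit laws\\ for randomized ensembles}
\author{Claude}
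\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prediction error of a randomized voting ensemble fluctuates from run to run, even on a fixed training set. For two classes, Lopes proved a sharp asymptotic bound on the variance of these fluctuations under a smoothness assumption. We replace it with an exact inequality in convex order, which needs no smoothness and is attained at every ensemble size $t$. We also find the sharp asymptotic constant for any number of classes. Next, we determine the variance itself. For every ensemble, every test distribution and almost every choice of voting thresholds, the error is asymptotically linear and normal, and the bootstrap is consistent. This was previously known for a special first-order model. The exceptional thresholds cannot be removed: under the assumptions of the original bound, no estimator of the variance is always consistent. Finally, we show that the minimax MSE for estimating the original bound from $m$ hold-out points is of order $m^{-2\beta/(2\beta+1)}+t^{-\beta/(\beta+1)}$, where $\beta$ is the smoothness. The previous upper bound had $t^{-\beta/(2\beta+1)}$ as its second term.
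\end{abstract}

\section{Introduction}

Running bagging or random forests~\cite{breiman1996,breiman2001} twice on the same data produces two classifiers with different prediction errors. The discrepancy shrinks as the ensemble grows, and a user who must decide when to stop training needs to know how fast. For binary majority voting, Lopes~\cite{lopes2020} gave an asymptotic upper bound on the variance of the error, showed that a particular ensemble attains it, and proposed an estimator for its value.

That bound has an unquantified remainder, requires a smooth density, and is limited to two classes. It can also be much larger than the true variance. In this paper we find the exact form of the bound, and then settle when the true variance can take its place.

\subsection{Background and setup}

\paragraph{Randomized ensembles} The training set $\D$ is fixed throughout, and all probabilities are conditional on it. The classifiers $Q_1,\dots,Q_t$ map a measurable space $\X$ to the labels $\{0,\dots,k-1\}$, where $k\geq2$. We always assume that they are generated as follows.

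\begin{assumption}
\emph{There are a jointly measurable function $g$ and i.i.d.\ seeds $\xi_1,\xi_2,\dots$, with law $P_\xi$ on a standard Borel space, such that $Q_i(x)=g(x,\D,\xi_i)$.}
\end{assumption}

Let $\bar Q_t(x)\in\R^k$ be the vector of vote shares at $x$, and let $\theta(x)$ be its mean, so that $\theta_j(x)=\P(Q_1(x)=j)$. Given thresholds $c\in\R^k$, the ensemble predicts $V(\bar Q_t(x))$, where $V(q)$ is the largest label that maximizes $q_j-c_j$. Plurality voting is the case $c=0$. When $k=2$, we identify $\bar Q_t$ and $\theta$ with their coordinates for label 1. The prediction is then $1\{\bar Q_t(x)\geq\alpha\}$, with $\alpha=(1+c_1-c_0)/2$.

\paragraph{Error rates} Let $(X,Y)$ be an independent test point, let $\mu$ be the law of $X$, and let $\ell_0(y,j)\in[0,1]$ be a loss. Put $\ell(x,j)=\E[\ell_0(Y,j)\mid X=x]$ and define
\[
\Err_t=\int\ell\big(x,V(\bar Q_t(x))\big)\,d\mu(x),\qquad
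\err_\infty=\int\ell\big(x,V(\theta(x))\big)\,d\mu(x).
\]
The loss $1\{y\neq j\}$ gives the total error rate. The class-wise rate $\Err_{t,l}$ is obtained by taking $\ell(x,j)=1\{j\neq l\}$ and $\mu=\mu_l$, the law of $X$ given $Y=l$.

\paragraph{Problem formulation} The quantity of interest is the \emph{algorithmic variance} $\var(\Err_t)$, which is due to the seeds alone. The analysis in~\cite{lopes2020} rests on the following condition.

\begin{assumption}
\emph{There are two classes, and under each $\mu_l$ the variable $\theta(X)$ has a density $f_l$ that is Lipschitz near $1/2$.}
\end{assumption}

The main theorem of that paper states that under \textbf{A1} and \textbf{A2}, for $\alpha=1/2$ and odd $t\to\infty$,
\begin{equation}\label{old}
\var(\Err_{t,l})\leq\frac{f_l(1/2)^2}{4t}+o(1/t).
\end{equation}
Note that \textbf{A2} fails whenever the seed has finitely many possible values, as it does for bagging a deterministic learner, because $\theta$ then has finite range.

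\subsection{Contributions and related work}

\paragraph{Results on voting} For two classes, Theorem~\ref{thm:cx} identifies an ensemble that maximizes every convex moment of $\Err_t$ among all ensembles with a given $\theta$. It holds for every $t$, threshold and loss, under \textbf{A1} alone. In particular, for odd $t$ and $\alpha=1/2$, the bound~\eqref{old} becomes
\[
\var(\Err_{t,l})\leq\var\big(F_l(B_t)\big),\qquad B_t\sim\mathrm{Beta}\big(\tfrac{t+1}2,\tfrac{t+1}2\big),
\]
where $F_l$ is the c.d.f.\ of $\theta(X)$ under $\mu_l$. Theorem~\ref{thm:lin} gives the actual asymptotic variance and a central limit theorem, for any number of classes. By Proposition~\ref{prop:ae}, its hypothesis holds automatically for almost every $c$. Theorem~\ref{thm:multi} gives the sharp form of~\eqref{old} for $k$ classes.

\paragraph{Methodology} Theorem~\ref{thm:boot} proves that the bootstrap of~\cite{lopes2019} is consistent in the same generality, including its implementation with a hold-out set. It would be natural to hope for consistency under \textbf{A1} and \textbf{A2} alone. Theorem~\ref{thm:no} shows that this is false for the bootstrap and for every other method. The bound~\eqref{old} can still be estimated under those assumptions, and Theorem~\ref{thm:minimax} finds the minimax rate for doing so.

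\paragraph{Related work} Cannings and Samworth~\cite[supplement, Prop.~4]{cannings2017} obtained an asymptotic variance bound for two classes and a general threshold, assuming that the $F_l$ are twice differentiable there. Lopes~\cite{lopes2019} proved a central limit theorem and bootstrap consistency for $k$ classes in a \emph{first-order model}, where each classifier is an explicit function of $\theta(x)$ and a single uniform variable. That model prescribes the dependence between the votes at different test points. We leave this dependence arbitrary. Lee and Kennedy~\cite{lee2026} recently found minimax rates for a smooth binomial mixing density from independent counts. In our problem the counts are dependent, since the same classifiers vote on every point, and the rate is different.

Several of our tools come from earlier work. The extremal ensemble below extends the random-threshold ensemble of~\cite{lopes2020}. The maximality of comonotone sums in convex order is classical~\cite{meilijson,dhaene}. Boundary integrals like the one in Theorem~\ref{thm:lin} arise as Hadamard derivatives in~\cite{lopes2019,cfl}, under smoothness conditions and a functional central limit theorem. Our proof uses neither. For earlier uses of Baire category in the theory of consistent estimation, see~\cite{lecam,putter}.

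\paragraph{Outline} Section~\ref{sec:voting} contains the results on voting, and Section~\ref{sec:est} the results on estimation. The proofs are in Appendix~\ref{app}.

\paragraph{Notation and terminology} For bounded random variables, $T\lcx T'$ means that $\E\phi(T)\leq\E\phi(T')$ for every convex $\phi:\R\to\R$. We write $\sd$ for standard deviation and $\|\cdot\|_2$ for the $L^2$ norm. The total mass of a measure $\Lambda$ is $|\Lambda|$.

\section{Theoretical results on voting}\label{sec:voting}

At each point $x$, rank the labels by $\theta_j(x)-c_j$, with ties going to the larger label. Call the top two the \emph{leaders}, and name them $a=a(x)$ and $b=b(x)$ so that $\ell(x,a)\geq\ell(x,b)$. (If the losses are equal, take $a>b$.) Define the signed margin, the vote difference and the weighted test measure by
\begin{align*}
M(x)&=(\theta_a(x)-c_a)-(\theta_b(x)-c_b),\\
S_x(\xi)&=1\{g(x,\D,\xi)=a\}-1\{g(x,\D,\xi)=b\},\\
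d\nu(x)&=\big(\ell(x,a)-\ell(x,b)\big)\,d\mu(x).
\end{align*}
Let $\Gamma(x)$ be the gap between the first and third largest values of $\theta_j(x)-c_j$, with $\Gamma=\infty$ if $k=2$. Finally, let $\tErr_t$ be the error rate obtained when only the two leaders are eligible to win at each point. For two classes, $\tErr_t=\Err_t$.

\subsection{A variance bound for every ensemble size}

Let $U_1,U_2,\dots$ be i.i.d.\ Uniform$[0,1]$, and set
\[
Q_i^\circ(x)=a(x)\ \text{ if } U_i\leq\theta_a(x),\qquad Q_i^\circ(x)=b(x)\ \text{ if } U_i>1-\theta_b(x).
\]
The other labels share the remaining values of $U_i$, in increasing order, with label $j$ receiving an interval of length $\theta_j(x)$. This ensemble has the same $\theta$ as the original one. We mark its error rates with a circle.

\begin{theorem}\label{thm:cx}
Suppose \textbf{A1} holds. Then $\tErr_t\lcx\tErr{}_t^\circ$ for every $t\geq1$ and $c\in\R^k$. In particular, if $k=2$, then
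\[
\Err_t\lcx\Err_t^\circ\qquad\text{and}\qquad\var(\Err_t)\leq\var(\Err_t^\circ).
\]
If $k\geq3$, then $\sd(\Err_t)\leq\sd(\Err_t^\circ)+2\rho_t$, where $\rho_t=\sqrt{k-2}\int e^{-t\Gamma^2/8}\,d\mu$.
\end{theorem}

\begin{corollary}\label{cor:beta}
Suppose \textbf{A1} holds with $k=2$ and $\alpha\in(0,1)$. Let $r=\lceil\alpha t\rceil$ and $B_t\sim\mathrm{Beta}(r,t+1-r)$. Then for every $t\geq1$ and $l\in\{0,1\}$,
\begin{equation}\label{beta}
\var(\Err_{t,l})\leq\var\big(F_l(B_t)\big),
\end{equation}
with equality for $\{Q_i^\circ\}$. Moreover:
\begin{enumerate}
\item[(a)] If $F_l$ is differentiable at $\alpha$, the right side is $\alpha(1-\alpha)F_l'(\alpha)^2/t+o(1/t)$.
\item[(b)] If $F_l$ is $L$-Lipschitz on $[0,1]$, then for all $t\geq1$ and $y\geq0$,
\[
\var(\Err_{t,l})\leq\frac{L^2}{4(t+2)},\qquad
\P\big(|\Err_{t,l}-\E\Err_{t,l}|\geq y\big)\leq2e^{-2(t+2)y^2/L^2}.
\]
\end{enumerate}
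\end{corollary}

\paragraph{Remarks} Part (a) recovers~\eqref{old} and its sharpness from a single derivative at a single point. The variance bound in (b) is an equality for $\{Q_i^\circ\}$ when $F_l$ is uniform, $\alpha=1/2$ and $t$ is odd.

For $k\geq3$, some remainder is unavoidable, because there may be no ensemble that is worst for every $t$. To see this, let $\mu$ be uniform on two points with $\theta(x_1)=\theta(x_2)=(0.4,0.4,0.2)$, and let $c=0$. Take $\ell(x_1,\cdot)=(\frac23,\frac13,1)$ and $\ell(x_2,\cdot)=(1,\frac23,\frac13)$. By the bivariate central limit theorem, $\var(\Err_t)$ converges to a strictly increasing function of $\cov(S_{x_1},S_{x_2})$. This limit is maximal only if $Q_1(x_1)=Q_1(x_2)$ almost surely. That coupling is not maximal at $t=1$, since the two loss vectors are not similarly ordered.

\subsection{The exact asymptotic variance}

Let $T$ be a measurable map from $\X$ to a Polish space. We say that $T$ has \emph{boundary measure} $\Lambda$ if, as $\ve\downarrow0$, both of the measures
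\[
\ve^{-1}\nu\{0\leq M\leq\ve,\ T\in\cdot\,\}\qquad\text{and}\qquad\ve^{-1}\nu\{-\ve\leq M\leq0,\ T\in\cdot\,\}
\]
converge weakly to the finite measure $\Lambda$. In words, $T$ looks the same from the two sides of the decision boundary. We view $S_x$ as a point of the Polish space $\S=\{s\in L^2(P_\xi):|s|\leq1\}$.

\begin{assumption}
\emph{We have $\mu(\Gamma\leq\ve)=o(\ve)$ as $\ve\downarrow0$, and the map $x\mapsto S_x$ has a boundary measure $\Lambda$ on $\S$.}
\end{assumption}

\begin{theorem}\label{thm:lin}
Suppose \textbf{A1} and \textbf{A3} hold. Let $\psi=\int s\,d\Lambda(s)\in L^2(P_\xi)$ and $\sigma^2=\var(\psi(\xi_1))$. Then as $t\to\infty$,
\[
\bigg\|\sqrt t\,(\Err_t-\err_\infty)-\frac1{\sqrt t}\sum_{i=1}^t\big(\psi(\xi_i)-\E\psi(\xi_i)\big)\bigg\|_2\to0.
\]
Consequently, $\var(\Err_t)=\sigma^2/t+o(1/t)$, and $\sqrt t\,(\Err_t-\err_\infty)$ converges in law to $N(0,\sigma^2)$.
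\end{theorem}

\begin{proposition}\label{prop:ae}
Fix any ensemble satisfying \textbf{A1}, any test distribution and any loss. Then for Lebesgue-almost every $c\in\R^k$, assumption \textbf{A3} holds and $\mu(|M|\leq\ve)=O(\ve)$.
\end{proposition}

\paragraph{Remarks} For a class-wise error with $\alpha=1/2$ under \textbf{A2} and \textbf{A3}, we have $|\Lambda|=f_l(\half)/2$, and so
\[
\sigma^2=\tfrac14f_l(\half)^2\cdot\iint\operatorname{corr}(s,s')\,\frac{d\Lambda(s)}{|\Lambda|}\frac{d\Lambda(s')}{|\Lambda|}
\]
whenever $f_l(\half)>0$. Thus~\eqref{old} overstates the variance by exactly one factor, the average correlation between the votes at two independent boundary points.

Assumption \textbf{A3} can also be checked at a prescribed threshold. Let $k=2$ and $\X=\R^d$. Suppose that $\mu$ has a continuous, compactly supported density $p$, that $\ell$ is continuous, and that $x\mapsto Q_1(x)$ is continuous in probability. If $\theta$ is $C^1$ with $\nabla\theta\neq0$ on $\{\theta=\alpha\}$, then the coarea formula gives \textbf{A3}, with
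\[
\psi(\xi)=\text{const}+\int_{\{\theta=\alpha\}}\big(\ell(x,1)-\ell(x,0)\big)\,g(x,\D,\xi)\,\frac{p(x)}{|\nabla\theta(x)|}\,d\mathcal H^{d-1}(x).
\]
In the first-order model of~\cite{lopes2019}, the votes depend on $x$ only through $\theta(x)$, continuously in probability. There, \textbf{A3} holds at $c=0$ for each class-wise error if $\theta(X)$ has a continuous density on the simplex under each $\mu_l$. The class-wise expansions then add up to one for the total error.

The value $\sigma=0$ is allowed, and it is the only possible value if the seed has finitely many values. Like~\eqref{old}, Theorem~\ref{thm:lin} is therefore informative for continuously distributed margins. Theorem~\ref{thm:cx} has no such limitation.

\subsection{The sharp constant for any number of classes}

For $p,q\geq0$ with $p+q\leq1$, define $s_{p,q}(u)=1\{u\leq p\}-1\{u>1-q\}$. The hypothesis of the next result is weaker than \textbf{A3}, and it does not involve the dependence between votes at different points.

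\begin{theorem}\label{thm:multi}
Suppose that \textbf{A1} holds, that $\mu(\Gamma\leq\ve)=o(\ve)$, and that $x\mapsto(\theta_a(x),\theta_b(x))$ has a boundary measure $\lambda$. Then
\[
\var(\Err_t)\leq\frac{\sigma_\circ^2}{t}+o(1/t),\qquad\text{where}\qquad\sigma_\circ^2=\var\Big(\int s_{p,q}(U_1)\,d\lambda(p,q)\Big),
\]
with equality for $\{Q_i^\circ\}$. For plurality voting,
\[
\sigma_\circ^2=2\iint\min\{p,p'\}\,d\lambda(p,q)\,d\lambda(p',q')\leq|\lambda|^2.
\]
\end{theorem}

\paragraph{Remarks} The mass $|\lambda|$ is the density of the margin at zero under $\nu$, and the last bound has no factor depending on $k$. Under \textbf{A2}, a class-wise error has $\lambda=\half f_l(\half)\,\delta_{(1/2,1/2)}$, which gives~\eqref{old}. For the total error with two classes, $d\nu=|2\P(Y=1\mid X=x)-1|\,d\mu$. Hence boundary points where the two labels are equally likely contribute nothing, which is not visible from adding the class-wise bounds. We do not determine the sharp constant when three-way near-ties have mass of order $\ve$. By Proposition~\ref{prop:ae}, this occurs only for a null set of thresholds.

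\section{Methodology and guarantees}\label{sec:est}

\subsection{Estimating the variance with the bootstrap}

Following~\cite{lopes2019}, draw $\xi_1^*,\dots,\xi_t^*$ with replacement from $\xi_1,\dots,\xi_t$. This amounts to resampling the trained classifiers. Let $\Err_t^*$ be the error rate of the resampled ensemble. Given $m$ independent hold-out copies of $(X,Y)$, let $\hErr_t$ and $\hErr{}_t^*$ be the average losses of the two ensembles on these points. We write $\var_*$ for variance over the resampling only.

\begin{theorem}\label{thm:boot}
Suppose \textbf{A1} and \textbf{A3} hold. Then $t\var_*(\Err_t^*)\to\sigma^2$ in probability, and the conditional law of $\sqrt t\,(\Err_t^*-\Err_t)$ converges weakly to $N(0,\sigma^2)$ in probability. If also $\mu(|M|\leq\ve)=O(\ve)$ and $m/\sqrt t\to\infty$, then the same holds for $\hErr{}_t^*$ and $\hErr_t$.
\end{theorem}

\paragraph{Remarks} By Proposition~\ref{prop:ae}, the conditions on the ensemble hold for almost every $c$. Note also that the hold-out set may be much smaller than $t$, even though the estimate $\hErr_t$ is then noisier than the fluctuations being measured. The out-of-bag version of the method is not analyzed here.

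\subsection{An impossibility result}

\begin{theorem}\label{thm:no}
Let $k=2$ and $\alpha=1/2$. There is a family of ensembles indexed by $\tau\in(0,1)$, with a common function $g$ and a common test distribution, such that:
\begin{enumerate}
\item[(a)] Every member satisfies \textbf{A1} and \textbf{A2}.
\item[(b)] For a dense set of $\tau$, the error $\sqrt t\,(\Err_{t,1}-\err_\infty)$ has a non-Gaussian limit.
\item[(c)] No sequence of possibly randomized estimators $\hat v_t=\hat v_t(\xi_1,\dots,\xi_t)$ satisfies $\hat v_t-t\var_\tau(\Err_{t,1})\to0$ in probability for every $\tau$.
\end{enumerate}
\end{theorem}

\paragraph{Remarks} The estimator in (c) may use full knowledge of $g$ and of the test distribution, and no uniformity in $\tau$ is required of it. So \textbf{A3} cannot be replaced by \textbf{A2} in Theorems~\ref{thm:lin} and~\ref{thm:boot}. This gives a reason, beyond computational cost, to estimate the bound~\eqref{old}.

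\subsection{The minimax rate for estimating the bound}

Let $k=2$, and let $\tilde X_1,\dots,\tilde X_m$ be i.i.d.\ hold-out points from $\mu_l$. The estimator proposed in~\cite{lopes2020} is
\[
\hat f_h=\frac1{mh}\sum_{j=1}^mK\Big(\frac{\bar Q_t(\tilde X_j)-1/2}{h}\Big).
\]
Fix $\beta>0$, $L>1$ and $\delta\in(0,\half)$, and put $n=\lceil\beta\rceil-1$. The $C^\beta$ norm of a function is the maximum of the sup norms of its derivatives of orders $0,\dots,n$ and the $(\beta-n)$-H\"older constant of its $n$th derivative. Let $\mathcal P$ consist of all ensembles and distributions $\mu_l$ for which the law of $\theta(X)$ has, on $[\half-\delta,\half+\delta]$, a density $f_l$ with $C^\beta$ norm at most $L$. We take $K$ of bounded variation and supported on $[-1,1]$, with $\int K=1$ and $\int y^jK(y)\,dy=0$ for $1\leq j\leq n$. The rectangular kernel qualifies when $\beta\leq2$.

\begin{theorem}\label{thm:minimax}
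For all $m,t\geq1$, with constants depending only on $\beta,L,\delta$ and $K$,
\[
\inf_{\hat f}\,\sup_{\mathcal P}\ \E\big(\hat f-f_l(\half)\big)^2\ \asymp\ m^{-\frac{2\beta}{2\beta+1}}+t^{-\frac{\beta}{\beta+1}}.
\]
The infimum is over all estimators based on the functions $Q_1,\dots,Q_t$ and the hold-out points. The rate is attained by $\hat f_h$ with $h=\frac\delta2\max\{m^{-1/(2\beta+1)},t^{-1/(2\beta+2)}\}$.
\end{theorem}

\paragraph{Remarks} Theorem 3 of~\cite{lopes2020} gives the upper bound $\min\{m,\sqrt t\}^{-2\beta/(2\beta+1)}$ for $\beta\in\{1,2\}$. Its terms $t^{-1/3}$ and $t^{-2/5}$ are thus improved to the optimal $t^{-1/2}$ and $t^{-2/3}$. The usual rate for density estimation is reached precisely when $t\gtrsim m^{(2\beta+2)/(2\beta+1)}$. With independent binomial counts, $t\gtrsim m^{2/(2\beta+1)}$ suffices~\cite{lee2026}. The difference is the price of using the same classifiers at every point.

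\appendix
\section{Proofs}\label{app}

The letter $C$ denotes a constant that does not depend on $t$ or $m$ and may change between lines. After some preliminaries, the results are proved in the order in which they were stated.

\subsection{Preliminaries}

Let $(\xi_1',\dots,\xi_t')$ denote either the original seeds or the resampled ones, and mark the corresponding vote shares and error rates with a prime. For $s\in L^2(P_\xi)$, put
\[
W_t(s)=\frac1{\sqrt t}\sum_{i=1}^t\big(s(\xi_i')-\E s(\xi_1)\big).
\]
In the resampled case, $W_t(s)$ is the sum of its original version and a term that, given the seeds, is a normalized sum of centered i.i.d.\ variables. Conditioning on the seeds therefore shows that in both cases:
\begin{enumerate}
\item[(W1)] $W_t$ is linear, and $\|W_t(s)\|_2\leq\sqrt2\,\|s\|_2$.
\item[(W2)] For $s\in\S$, Hoeffding's lemma gives $\E e^{vW_t(s)}\leq e^{v^2}$ for all $v\in\R$. Hence $\P(\pm W_t(s)\geq y)\leq e^{-y^2/4}$ for $y\geq0$.
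\item[(W3)] For $s\in\S$, the variable $W_t(s)$ converges in law to a centered, possibly degenerate, normal variable.
\end{enumerate}
For (W3) in the resampled case, note that the conditional law of the second term converges almost surely to $N(0,\var s(\xi_1))$ by the Lindeberg theorem, and use characteristic functions.

Let $j_0=V(\theta(x))$. If label $j$ wins at $x$, then $W_t(1\{g=j\}-1\{g=j_0\})$ is at least $\sqrt t$ times the gap between $\theta_{j_0}(x)-c_{j_0}$ and $\theta_j(x)-c_j$. So (W2) gives
\begin{align}
\P\big(V(\bar Q_t'(x))\neq j_0\big)&\leq(k-1)e^{-tM(x)^2/4},\label{flip}\\
\P\big(V(\bar Q_t'(x))\text{ is not a leader}\big)&\leq(k-2)e^{-t\Gamma(x)^2/4}.\notag
\end{align}
A leader that wins the full vote also wins the vote between the leaders. Minkowski's integral inequality and the second bound now yield
\begin{equation}\label{reduce}
\|\Err_t'-\tErr{}_t'\|_2\leq\rho_t.
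\end{equation}
Lastly, for any measurable $N\geq0$,
\begin{equation}\label{layer}
\int e^{-tN^2/8}\,d\mu=\int_0^\infty\mu\big(N\leq y/\sqrt t\big)\,\tfrac y4e^{-y^2/8}\,dy.
\end{equation}
This is $O(t^{-1/2})$ if $\mu(N\leq\ve)=O(\ve)$. By dominated convergence, it is $o(t^{-1/2})$ if $\mu(N\leq\ve)=o(\ve)$.

\subsection{Proof of Theorem~\ref{thm:cx} (convex order)}

We first recall the comonotone inequality. Let $Y(x)\in\{0,1\}$ be a jointly measurable process with mean $p(x)$. Put $T=\int Y\,d\nu$ and $T^\circ(u)=\nu(p>u)$. We claim that
\begin{equation}\label{como}
T\lcx T^\circ(U_1).
\end{equation}
Fix $y\in\R$, let $E=\{T>y\}$, and let $v=\P(E)$. Since $\E[Y(x)1_E]\leq\min\{v,p(x)\}$,
\[
\E(T-y)_+\leq\int\min\{v,p\}\,d\nu-yv=\int_0^v(T^\circ(u)-y)\,du\leq\E(T^\circ(U_1)-y)_+.
\]
The two variables have the same mean. On a compact interval, a convex function on $\R$ is an affine function plus a positive mixture of the functions $(\cdot-y)_+$. This proves~\eqref{como}.

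Now write
\begin{equation}\label{tworep}
\tErr_t=\int\ell(x,b(x))\,d\mu(x)+\int H_t(x)\,d\nu(x),
\end{equation}
where $H_t(x)$ indicates that $a(x)$ beats $b(x)$. For each $x$, this is a nondecreasing function of $\sum_iS_x(\xi_i)$. Take the $U_i$ independent of the seeds, and replace $Q_i$ by $Q_i^\circ$ for $i=1,\dots,t$ in turn.

At step $i$, condition on the other $t-1$ classifiers. Before the replacement, $H_t(x)=h_x(S_x(\xi_i))$ for a nondecreasing function $h_x$ with values in $\{0,1\}$. After it, $H_t(x)=h_x(s_{\theta_a,\theta_b}(U_i))$. These two variables have the same mean $p(x)$, and the second is nonincreasing in $U_i$. So the second equals $1\{U_i<p(x)\}$ almost surely, and its $\nu$-integral is $T^\circ(U_i)$. By~\eqref{como}, the replacement cannot decrease the expectation of a convex function of~\eqref{tworep}. After $t$ steps we obtain $\tErr_t\lcx\tErr{}_t^\circ$.

For $k\geq3$, combine this with~\eqref{reduce}, applied to both ensembles.\qed

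\subsection{Proof of Corollary~\ref{cor:beta} (class-wise errors)}

For $l=0$ we have $a=1$, and $\{Q_i^\circ\}$ errs at $x$ exactly when the order statistic $U_{(r)}$ is at most $\theta(x)$. Hence $\Err_{t,0}^\circ=1-F_0(U_{(r)})$ almost surely. For $l=1$, the same argument with $1-U_i$ in place of $U_i$ shows that $\Err_{t,1}^\circ$ has the law of $F_1(B_t)$. Since $U_{(r)}$ has the law of $B_t$, Theorem~\ref{thm:cx} gives~\eqref{beta}.

We use the following result of Marchal and Arbel~\cite{marchal}: a $\mathrm{Beta}(p,q)$ variable $B$ satisfies $\E e^{v(B-\E B)}\leq\exp\{v^2/(8(p+q+1))\}$ for all $v\in\R$. In our case $p+q+1=t+2$.

(a) The variable $\sqrt t(B_t-\alpha)$ converges in law to $N(0,\alpha(1-\alpha))$~\cite[Cor.~21.5]{vaart}. Its fourth moments are bounded, by the result just quoted and $|\E B_t-\alpha|\leq1/t$. Differentiability at $\alpha$ implies $|F_l(y)-F_l(\alpha)|\leq C|y-\alpha|$ on $[0,1]$. The delta method and uniform integrability give the claim.

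(b) Put $Z=F_l(B_t)-\E F_l(B_t)$ and $Z'=L(B_t-\E B_t)-Z$. Both are centered nondecreasing functions of $B_t$. For differentiable convex $\phi$, Chebyshev's association inequality gives
\[
\E\phi(Z+Z')\geq\E\phi(Z)+\E[\phi'(Z)Z']\geq\E\phi(Z).
\]
The choice $\phi(z)=z^2$ gives the variance bound, since $\var(B_t)\leq1/(4(t+2))$. The choice $\phi(z)=e^{vz}$, together with Theorem~\ref{thm:cx} and Chernoff's method, gives the tail bound.\qed

\subsection{Proof of Theorem~\ref{thm:lin} (asymptotic linearity)}

We prove the following statement for both the original and the resampled seeds:
\begin{equation}\label{linboth}
\big\|\sqrt t\,(\Err_t'-\err_\infty)-W_t(\psi)\big\|_2\to0.
\end{equation}
By~\eqref{reduce} and~\eqref{layer}, we may replace $\Err_t'$ with $\tErr{}_t'$.

Let $\chi(u,y)$ be either $1\{u+y>0\}-1\{u>0\}$ or $1\{u+y\geq0\}-1\{u>0\}$, and define
\[
A_t=\sqrt t\int\chi\big(\sqrt tM(x),W_t(S_x)\big)\,d\nu(x).
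\]
The existence of a boundary measure forces $\nu(M=0)=0$. So by~\eqref{tworep}, the variable $\sqrt t\,(\tErr{}_t'-\err_\infty)$ lies between the two versions of $A_t$. It is enough to show that $\|A_t-W_t(\psi)\|_2\to0$ for each version. By duality, this holds if $\E[Y_t(A_t-W_t(\psi))]\to0$ for every sequence of random variables with $\|Y_t\|_2\leq1$.

Fix such a sequence and put
\[
\phi_t(u,s)=\E\big[Y_t\,\chi(u,W_t(s))\big],\qquad(u,s)\in\R\times\S.
\]
By (W1), this is a pointwise limit of continuous functions, and so it is Borel. Since $\chi(u,y)=0$ for $|y|<|u|$, property (W2) gives
\begin{equation}\label{envelope}
|\phi_t(u,s)|\leq\sqrt2\,e^{-u^2/8}.
\end{equation}
Let $\nu_t$ be the image of $\sqrt t\,\nu$ under $x\mapsto(\sqrt tM(x),S_x)$, and let $\nu_\infty=\mathrm{Leb}\otimes\Lambda$. Fubini's theorem gives $\E[Y_tA_t]=\int\phi_t\,d\nu_t$. The key identity is
\[
\int_\R\chi(u,y)\,du=y.
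\]
It shows that $\int\phi_t(u,s)\,du=\E[Y_tW_t(s)]$, which is a bounded linear functional of $s$. Therefore $\int\phi_t\,d\nu_\infty=\E[Y_tW_t(\psi)]$, and it remains to prove that
\begin{equation}\label{goal}
\int\phi_t\,d\nu_t-\int\phi_t\,d\nu_\infty\to0.
\end{equation}

\paragraph{Large values of $u$} Assumption \textbf{A3} implies $\nu(|M|\leq\ve)\leq C\ve$ for all $\ve>0$. Hence $\nu_t([-R,R]\times\S)\leq CR$ for all $R$ and $t$. By~\eqref{envelope}, the contribution of $\{|u|>R\}$ to either integral tends to zero as $R\to\infty$, uniformly in $t$. We may therefore restrict both measures to $[-R,R]\times\S$ for a fixed $R$.

\paragraph{Bounded values of $u$} Apply \textbf{A3} with $\ve=v/\sqrt t$. For $v>0$ and every $\Lambda$-continuity set $E$, it shows that both $\nu_t([0,v]\times E)$ and $\nu_t([-v,0]\times E)$ tend to $v\Lambda(E)$. Taking differences, $\nu_t(I\times E)\to\nu_\infty(I\times E)$ for every bounded interval $I$. These rectangles form a $\pi$-system, and every open set is a countable union of them. So the restricted measures converge weakly~\cite[Thm.~2.2]{billingsley}.

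If $\Lambda=0$, then~\eqref{goal} follows at once. Otherwise, normalize the restricted measures, whose masses converge. Skorokhod's theorem represents them on an auxiliary space by random points $(u_t,s_t)$ that converge almost surely to $(u,s)$, where $u\neq0$ almost surely.

Fix one such convergent sequence. By (W1), the difference between $u_t+W_t(s_t)$ and $u+W_t(s)$ tends to zero in $L^2$. By (W3) and $u\neq0$, the limit law of $u+W_t(s)$ has no atom at zero. Hence
\[
\P\big(\chi(u_t,W_t(s_t))\neq\chi(u,W_t(s))\big)\to0,
\]
and so $\phi_t(u_t,s_t)-\phi_t(u,s)\to0$ by the Cauchy--Schwarz inequality. Bounded convergence on the auxiliary space gives~\eqref{goal}, and hence~\eqref{linboth}. The other assertions follow from the central limit theorem for the bounded variables $\psi(\xi_i)$.\qed

\subsection{Proof of Proposition~\ref{prop:ae} (almost every threshold)}

We use the Lebesgue differentiation theorem for finite measures on $\R$ and $\R^2$~\cite[Thm.~3.22]{folland}. Note that the preimage of a null set under a surjective linear map is null.

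Let $N_\ve$ be the set of $x$ at which some three of the numbers $\theta_j(x)-c_j$ lie in an interval of length $\ve$. For distinct labels $i,j,l$, the law of $(\theta_i-\theta_j,\theta_i-\theta_l)$ under $\mu$ has finite upper density at almost every point of $\R^2$. Applying this at $(c_i-c_j,c_i-c_l)$ gives $\mu(N_\ve)=O(\ve^2)$ for almost every $c$. Since $\{\Gamma\leq\ve\}\subset N_\ve$, the first part of \textbf{A3} follows. The same argument on $\R$ gives $\mu(|M|\leq\ve)=O(\ve)$.

Next, for each ordered pair $i\neq j$, define
\[
d\nu_{ij}=(\ell(x,i)-\ell(x,j))_+\,d\mu,\qquad D_{ij}=\theta_i-\theta_j,\qquad T_{ij}=\big(\theta,\ 1\{g=i\}-1\{g=j\}\big).
\]
None of these depends on $c$, and $T_{ij}$ takes values in the Polish space $\R^k\times\S$. Disintegrate the law of $(D_{ij},T_{ij})$ under $\nu_{ij}$ as $\gamma(dy)\pi(y,\cdot)$. Let $\gamma'$ be the density of the absolutely continuous part of $\gamma$.

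Choose a countable convergence-determining family of bounded continuous functions $h$, containing the constant 1. Differentiating each of the signed measures $\big(\int h\,d\pi(y,\cdot)\big)\gamma(dy)$ shows that, for almost every $y$ and both signs,
\begin{equation}\label{pairlimit}
\ve^{-1}\nu_{ij}\{0\leq\pm(D_{ij}-y)\leq\ve,\ T_{ij}\in\cdot\,\}\ \longrightarrow\ \Lambda_{ij}^y:=\gamma'(y)\,\pi(y,\cdot)\quad\text{weakly}.
\end{equation}
Thus~\eqref{pairlimit} holds at $y=c_i-c_j$ for almost every $c$.

Consider the set $O_{ij}=\{(q,s):q_l-c_l<q_i-c_i\text{ for all }l\neq i,j\}$. For fixed $c_i$ and $c_j$, the hyperplane $\{q_i-q_l=c_i-c_l\}$ is $\Lambda_{ij}^{c_i-c_j}$-null for all but countably many $c_l$. By Fubini's theorem, $O_{ij}$ is a continuity set for almost every $c$. The convergence~\eqref{pairlimit} then persists after restriction to $O_{ij}$.

Finally, suppose $|D_{ij}(x)-(c_i-c_j)|\leq\ve$ and $x\notin N_\ve$. Then every other label ranks strictly above both $i$ and $j$, or strictly below both. So $i$ and $j$ are the leaders exactly when $T_{ij}(x)\in O_{ij}$. Now $\nu$ is the sum, over ordered pairs, of $\nu_{ij}$ restricted to the set where $i$ and $j$ are the leaders. On that set, $\nu_{ij}$-almost everywhere, we have $M=D_{ij}-(c_i-c_j)$, and $S_x$ is the second component of $T_{ij}(x)$. Summing the restricted limits, and using $\mu(N_\ve)=o(\ve)$, gives a boundary measure for $x\mapsto S_x$.\qed

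\subsection{Proof of Theorem~\ref{thm:multi} (sharp constant)}

For the ensemble $\{Q_i^\circ\}$, the vote difference at $x$ is $s_{\theta_a,\theta_b}$. The map $(p,q)\mapsto s_{p,q}$ is continuous into $L^2[0,1]$. So this ensemble satisfies \textbf{A3}, with $\psi=\int s_{p,q}\,d\lambda$, and Theorem~\ref{thm:lin} gives $t\var(\Err_t^\circ)\to\sigma_\circ^2$. Since $\rho_t=o(t^{-1/2})$ by~\eqref{layer}, Theorem~\ref{thm:cx} gives the upper bound.

If $c=0$, then $M=\theta_a-\theta_b$, and so $\lambda$ is concentrated on $\{p=q\leq\half\}$. There we have $\E s_{p,p}(U_1)=0$ and $\E[s_{p,p}(U_1)s_{p',p'}(U_1)]=2\min\{p,p'\}\leq1$.\qed

\subsection{Proof of Theorem~\ref{thm:boot} (bootstrap consistency)}

Let $\bar\psi_t=\frac1t\sum_i\psi(\xi_i)$. Subtracting the two versions of~\eqref{linboth} gives
\begin{equation}\label{bootlin}
\sqrt t\,(\Err_t^*-\Err_t)=\frac1{\sqrt t}\sum_{i=1}^t\big(\psi(\xi_i^*)-\bar\psi_t\big)+R_t,\qquad\E R_t^2\to0.
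\end{equation}
Given the seeds, the first term on the right has variance tending to $\sigma^2$ and law tending to $N(0,\sigma^2)$, almost surely. By Markov's inequality, the conditional second moment of $R_t$ tends to zero in probability. This proves the first assertion.

For the second, let $\Delta=(\hErr{}_t^*-\hErr_t)-(\Err_t^*-\Err_t)$. Given both ensembles, $\Delta$ is a centered average of $m$ i.i.d.\ loss differences. Each is bounded by 1 and vanishes where the two predictions agree. By~\eqref{flip} and~\eqref{layer},
\[
t\,\E\Delta^2\leq\frac tm\cdot2(k-1)\int e^{-tM^2/4}\,d\mu\leq\frac{C\sqrt t}m\to0.
\]
So~\eqref{bootlin} also holds for the hold-out errors, and we conclude in the same way.\qed

\subsection{Proof of Theorem~\ref{thm:no} (impossibility)}

\paragraph{The construction} Let $\X=[0,1]$, and let $\mu_0=\mu_1$ be uniform. For $n\geq1$, let $I_n$ be the union of the intervals $[j2^{-n},\,j2^{-n}+5^{-n}]$ over odd $j\in(0,2^n)$. By the Borel--Cantelli lemma, almost every $x$ lies in finitely many $I_n$. Let the color $z(x)\in\{0,1\}$ be the parity of that number, with $z=0$ on the remaining null set.

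The seed is a pair $\xi=(\xi^0,\xi^1)$ of independent $N(\tau,1)$ variables, and
\[
g(x,\D,\xi)=1\{\xi^{z(x)}\leq x\}.
\]
Then $\theta(x)=\Phi(x-\tau)$, where $\Phi$ is the standard normal c.d.f. This proves (a).

Let $T_t^z$ be the $\lceil t/2\rceil$th order statistic of $\xi_1^z,\dots,\xi_t^z$, truncated to $[0,1]$. The variables $T_t^0$ and $T_t^1$ are independent, and
\[
\Err_{t,1}=\int_0^11\{x<T_t^{z(x)}\}\,dx,\qquad\err_\infty=\tau.
\]

\paragraph{The color changes at each dyadic point} Let $q=j2^{-n_0}\in(0,1)$ with $j$ odd. For $n<n_0$, the point $q$ is not an endpoint of $I_n$, so $1_{I_n}$ is constant near $q$. The function $1_{I_{n_0}}$ jumps at $q$. For $n>n_0$, the set $I_n$ is at distance at least $2^{-n-1}$ from $q$. It therefore meets $[q-y,q+y]$ only if $2^{-n}\leq2y$, and then in measure at most $Cy(2/5)^n$. The sum of these measures is $o(y)$ as $y\downarrow0$.

Thus there is a color $z_0$ such that $z=z_0$ to the right of $q$ and $z=1-z_0$ to the left, apart from a set whose measure in $[q-y,q+y]$ is $\omega(y)=o(y)$. It follows that
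\begin{equation}\label{kink}
\Big|\Err_{t,1}-q-(T_t^{z_0}-q)_++(T_t^{1-z_0}-q)_-\Big|\leq\omega\Big(\max_z|T_t^z-q|\Big).
\end{equation}

\paragraph{Local behavior of the variance} Fix $\kappa\geq0$ and take $\tau=q+\kappa/\sqrt t$. Each $\sqrt t\,(T_t^z-q)$ converges in law to $\kappa+Z$, where $Z\sim N(0,\pi/2)$. Hoeffding's inequality gives $\P(|T_t^z-\tau|>y)\leq2\exp\{-2t(\Phi(y)-\half)^2\}$ for $0<y\leq1$, so these variables have bounded fourth moments. Since $\omega(y)\leq2y$ and $\omega(y)=o(y)$, the right side of~\eqref{kink} is $o(t^{-1/2})$ in $L^2$.

For $\kappa=0$, the limit of $\sqrt t\,(\Err_{t,1}-q)$ is $Z_+-Z'_-$, where $Z'$ is an independent copy of $Z$. This law has an atom of mass $1/4$ at zero, which proves (b). For general $\kappa$, writing $v_t(\tau)=t\var_\tau(\Err_{t,1})$, we obtain
\[
v_t(q+\kappa/\sqrt t)\to v(\kappa):=\var\big((\kappa+Z)_+\big)+\var\big((\kappa+Z)_-\big).
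\]
Here $v(0)=(\pi-1)/2$, and $v(\kappa)\to\pi/2$ as $\kappa\to\infty$. Fix $\kappa$ with $v(\kappa)-v(0)>1/4$. This choice does not depend on $q$.

\paragraph{The category argument} For any estimator, put $R_t(\tau)=\E_\tau\min\{1,|\hat v_t-v_t(\tau)|\}$. The law of the seeds is continuous in $\tau$ in total variation, so $v_t$ and $R_t$ are continuous. At the parameters $q$ and $q+\kappa/\sqrt t$, the pointwise minimum of the two joint densities of the seeds has integral $\eta=2\Phi(-\kappa/\sqrt2)>0$. By the triangle inequality, for every dyadic $q$ and all large $t$,
\begin{equation}\label{twopoint}
R_t(q)+R_t(q+\kappa/\sqrt t)\geq\eta/4.
\end{equation}
Suppose that $R_t(\tau)\to0$ for every $\tau$. Then the relatively closed sets
\[
E_N=\{\tau:R_t(\tau)\leq\eta/10\text{ for all }t\geq N\}
\]
cover $(0,1)$. By Baire's theorem, some $E_N$ contains an open interval. That interval contains a dyadic $q$, and also $q+\kappa/\sqrt t$ for all large $t$. This contradicts~\eqref{twopoint} and proves (c).\qed

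\subsection{Proof of Theorem~\ref{thm:minimax} (minimax rate)}

\subsubsection{Upper bound}

Let $I$ be an open or closed half-line with endpoint $y$, where $|y-\half|\leq\delta/2$. By Hoeffding's inequality, the indicators of $\bar Q_t(x)\in I$ and $\theta(x)\in I$ differ with probability at most $e^{-2t(\theta(x)-y)^2}$. Minkowski's integral inequality then gives
\begin{equation}\label{halfline}
\big\|\mu_l(\bar Q_t\in I)-\mu_l(\theta\in I)\big\|_2\leq\int e^{-t(\theta-y)^2}d\mu_l\leq L\sqrt{\pi/t}+e^{-t\delta^2/4}\leq\frac C{\sqrt t}.
\end{equation}
Define
\[
T_t=\frac1h\int K\Big(\frac{\bar Q_t-1/2}h\Big)d\mu_l,\qquad T_\infty=\frac1h\int K\Big(\frac{\theta-1/2}h\Big)d\mu_l.
\]
Since $K$ has bounded variation, it is a finite signed mixture of indicators of half-lines with endpoints in $[-1,1]$. As $h\leq\delta/2$, the bound~\eqref{halfline} gives $\|T_t-T_\infty\|_2\leq C/(h\sqrt t)$. Taylor's theorem and the moment conditions on $K$ give $|T_\infty-f_l(\half)|\leq Ch^\beta$.

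Given the seeds, $\hat f_h$ has mean $T_t$ and variance at most $C\mu_l(|\bar Q_t-\half|\leq h)/(mh^2)$. By~\eqref{halfline} and $h\geq\frac\delta2t^{-1/2}$, the expectation of this variance is at most $C/(mh)$. Altogether,
\[
\E\big(\hat f_h-f_l(\half)\big)^2\leq C\Big(h^{2\beta}+\frac1{mh}+\frac1{h^2t}\Big),
\]
and the stated choice of $h$ gives the rate.

\subsubsection{Lower bound}

We use Le Cam's two-point method~\cite[Thm.~2.2]{tsybakov}. If the data laws under two members of $\mathcal P$ have bounded $\chi^2$ divergence, then the minimax MSE is at least a constant times the squared difference of their values of $f_l(\half)$.

Let $\X=[0,1]$. Fix a smooth function $\varphi$ supported on $[-1,1]$, with $|\varphi|\leq1/4$, $\varphi(0)=0$ and $\varphi'(0)>0$. Let $\gamma>0$ be a small constant, and let $U$ be Uniform$[0,1]$.

\paragraph{The term in $m$} Take the classifier $1\{U\leq x\}$, so that $\theta(x)=x$. With $h=\frac14m^{-1/(2\beta+1)}$, let $\mu_l$ have density either $1$ or $1+\gamma h^\beta\varphi'((x-\half)/h)$. Both models lie in $\mathcal P$ for small $\gamma$. The classifiers have the same law in both, and the $\chi^2$ divergence of the hold-out samples is at most $(1+C\gamma^2h^{2\beta+1})^m-1\leq C$. The values of $f_l(\half)$ differ by $\gamma h^\beta\varphi'(0)$. This gives a lower bound of order $m^{-2\beta/(2\beta+1)}$.

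\paragraph{The term in $t$} Now let $\mu_l$ be uniform, and put $h=\frac14t^{-1/(2\beta+2)}$. The seed is $(U,J)$, where $J\in\{-1,1\}$ is independent of $U$, and the classifier is
\[
x\mapsto1\Big\{U\leq x+J\varphi\Big(\frac{x-1/2}h\Big)\Big\}.
\]
The threshold for $U$ always lies in $[0,1]$. In the first model $\E J=0$, so that $\theta(x)=x$ and $f_l\equiv1$. In the second, $\E J=\eta h$ with $\eta=\gamma h^\beta$, so that
\[
\theta(\half+hy)=\half+h\big(y+\eta\varphi(y)\big).
\]
For small $\gamma$, the map $y\mapsto y+\eta\varphi(y)$ is an increasing diffeomorphism that equals the identity outside $[-1,1]$. Its inverse $\Psi_\eta$ is jointly smooth in $(\eta,y)$, and $\Psi_0$ is the identity. Hence each $y$-derivative of $\Psi_\eta(y)-y$ is $O(\eta)$, uniformly in $y$.

Since $f_l(\half+hy)=\Psi_\eta'(y)$, the $C^\beta$ norm of $f_l-1$ is at most $C\eta h^{-\beta}=C\gamma$. So the second model also lies in $\mathcal P$ for small $\gamma$. It has
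\[
f_l(\half)=\frac1{1+\eta\varphi'(0)},
\]
which differs from 1 by an amount of order $h^\beta$.

In both models, the data are the same function of the seeds and the hold-out points, and only the law of $J$ changes. The $\chi^2$ divergence is therefore at most $(1+\eta^2h^2)^t-1\leq e^{\gamma^2}-1$. This gives a lower bound of order $h^{2\beta}\asymp t^{-\beta/(\beta+1)}$. The larger of the two lower bounds is at least half of their sum, which completes the proof.\qed

\end{document}
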